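\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand\wt{\widetilde}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On spectral flow and Fermi arcs in disordered Weyl semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Fermi arcs of a lattice Weyl semimetal survive independent disorder of small strength $\lambda$ throughout the bulk, up to lengths and times $\exp(c/\lambda^2)$. The inverse of the averaged Green's function defines a clean Weyl Hamiltonian, whose Dirac string determines the surface spectral flow of individual disordered supercells up to that size. For scalar Gaussian disorder, the finite-size gap on which this rests disappears at size $\exp(C/\lambda^2)$. On half-spaces with no periodicity, any orientation and an arbitrary surface, we obtain surface states which carry the predicted chiral current for exponentially long times.
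\end{abstract}

\section*{Introduction}
The energy bands of a \emph{Weyl semimetal} touch at isolated Weyl points, and its surfaces carry \emph{Fermi arcs} which join the projections of these points. Thiang \cite{Thiang} explained the connectivity of the arcs by spectral flow. Along a loop of surface momenta, the number of eigenvalues crossing the Fermi level is the intersection number of the loop with the projected \emph{Dirac string} of the bulk; see also \cite{MT,Gomi}. This protects the arcs against perturbations which conserve the surface momentum. Random potentials and complicated boundaries were left open in \cite{Thiang}.

A random potential in the bulk removes both ingredients of the argument. There is no momentum space, and there is no gap to keep surface states apart from bulk states. For topological insulators one can fall back on a mobility gap \cite{PSB}, but none is expected here. The physics literature gives a mixed picture. Weak disorder is irrelevant by power counting \cite{Fradkin}, and simulations find arcs up to a critical strength \cite{SJR}. On the other hand, the arcs scatter into the bulk \cite{GMSS}, and rare regions are predicted to produce a density of states of order $\exp(-C/\lambda^2)$ at the Weyl energy \cite{NHS,Wilson}. Wilson et al.\ \cite{WPHRS} found numerically that the arcs hybridise with these rare states, while their chiral velocity persists. In this paper we prove that the arcs, with all their topological data, survive up to the order of scale set by the rare regions.

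We study $H=H_0+\lambda V$ on $\ZZ^3$. Here $H_0$ is any finite-range Weyl semimetal whose Weyl points are related by symmetry, and $V$ is an i.i.d.\ potential, bounded or Gaussian. In \S\ref{sec:average}, we show that at a renormalised energy $E_\lambda$, the inverse averaged Green's function defines a translation invariant Weyl semimetal $h_\lambda$. It has a Dirac string $\mathcal D_\lambda$, with total displacement $K_\lambda\in\RR^3$.

An average need not say anything about an individual sample, but this one does. In \S\ref{sec:supercell}, we repeat one $L\times L\times L$ block of the potential periodically, so that the twists $\theta$ in the boundary conditions take over the role of momenta. Let $p(k)=Lk$ be the folding map, and $\pi$ the projection to the surface twists. For $L$ up to $\exp(c/\lambda^2)$, with high probability and for every surface perturbation,
\begin{equation*}
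{\rm sf}(\ell)=\ell\cdot\pi_*p_*\mathcal D_\lambda
\end{equation*}
for all loops $\ell$ avoiding small discs around the folded Weyl points (Theorem \ref{thm:supercell}, Corollary \ref{cor:sf}). Thus the Fermi arc of the disordered sample is homologically the $L$-fold dilation of the arc of $h_\lambda$. Perturbation theory in norm reaches only $L\sim1/\lambda$, since the gap being protected has size $1/L$. For scalar Gaussian disorder, we also prove that this gap is absent beyond $L=\exp(C/\lambda^2)$ (Prop.\ \ref{prop:breakdown}).

In \S\ref{sec:halfspace}, we drop periodicity altogether. The surface may have any normal $\nu$, rational or not, and may be modified arbitrarily within a finite depth. For $\varepsilon\ge\exp(-c/\lambda^2)$, the surface states within $\varepsilon$ of $E_\lambda$ carry the current $K_\lambda\times\nu/4\pi^2+O(\varepsilon)$ per unit energy and length. They leak away at a rate $O(\varepsilon^2)$ (Theorem \ref{thm:halfspace}).

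We know of no earlier theorem on Fermi arcs with independent bulk disorder. Schulz-Baldes and Stoiber developed a bulk-boundary correspondence for semimetals whose density of states is \emph{assumed} to vanish at the Fermi level, and noted its extension to surface currents of Weyl semimetals \cite{SBS,SBS2,Stoiber}. Rare regions are expected to violate that assumption. Bulk stability has been studied for quasiperiodic potentials \cite{Mastropietro} and in a hierarchical model \cite{AFP}, and effective descriptions of topological Anderson insulators are derived by homogenisation in \cite{Bal}.

Several of our tools have a history. Reading invariants off an inverse Green's function is common in physics \cite{Groth,WZ}. Variance inequalities control correctors in stochastic homogenisation \cite{GO}, and concentration of the resolvent is bootstrapped in \cite{BDH}. The identity between edge current and bulk magnetisation, which we rederive in the form needed, is known without any gap \cite{CMT}; see also \cite{EGS}. The step from the average to the sample is a homotopy through conditional expectations of the resolvent, which a variance inequality keeps invertible.

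\section{Weyl semimetals with bulk disorder}\label{sec:model}
We work on $\ell^2(\ZZ^3;\CC^n)$, with position operators $X_j$. Let $\delta_x$ be the inclusion of the fibre $\CC^n$ at $x$. For an operator $B$, put $B_{xy}=\delta_x^*B\delta_y$, and write $B=\re B+i\im B$ with both parts Hermitian. A translation invariant operator acts on the plane waves $e^{ik\cdot x}u$, $k\in\TT^3=\RR^3/2\pi\ZZ^3$, through its symbol.

A smooth Hermitian symbol $h$ is a \emph{Weyl symbol} if it is invertible outside a finite nonempty set $W$, and the following holds at each point of $W$. The kernel is two-dimensional, and the compression of $q\cdot\nabla h$ to it has the form $t\cdot q+(Bq)\cdot\boldsymbol\sigma$, with $|t\cdot q|<|Bq|$ for all $q\neq0$.

\begin{definition}\label{defn:model}
A \emph{disordered Weyl semimetal} is an operator $H=H_0+\lambda V$ with the following properties.
\begin{itemize}
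\item[(i)] $H_0$ is translation invariant and of finite range. Its symbol $h_0$ is a Weyl symbol, with Weyl points $k^1,\dots,k^N$.
\item[(ii)] $V$ is multiplication by i.i.d.\ centred Hermitian matrices $V_x$. Either $\|V_x\|\le1$, or $V_x$ is Gaussian with $\EE\tr V_x^2\le1$.
\item[(iii)] The Weyl points are permuted transitively by symmetries. A symmetry is a map $\psi\mapsto u\psi(T^{-1}\,\cdot)$, with $T\in{\rm GL}_3(\ZZ)$ and $u$ unitary or antiunitary, which commutes with $H_0$ and for which $uV_0u^{-1}$ has the law of $V_0$.
\end{itemize}
\end{definition}
Condition (iii) keeps the Weyl points at a common energy. Individual samples have no symmetry, and Bernoulli disorder is allowed.

\begin{example}
Take $V_x$ scalar, $0<\alpha<\pi$, and
\[
h_0(k)=\sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(2+\cos\alpha-\cos k_1-\cos k_2-\cos k_3)\,\sigma_3 .
\]
The Weyl points $(0,0,\pm\alpha)$ are exchanged by $T=-1$, $u=\sigma_3$.
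\end{example}

Throughout, $\lambda>0$ is small, and $C,c>0$ denote constants depending only on $H_0$ and the chosen symmetries, unless stated otherwise. We write $\tau(B)=\EE\tr B_{00}$ for the trace per unit volume of a covariant operator. Two elementary tools, the stability of Weyl cones and locality estimates, are collected in the Appendix.

\subsection{Generalities on Dirac strings}
A Weyl symbol $h$ has a negative eigenbundle $\mathcal E(h)$ over $\TT^3\setminus W$. If $P$ is the projection onto it, we represent its Chern class $c_1$ by $\frac{i}{2\pi}\tr(P\,dP\wedge dP)$. The \emph{Dirac string} $\mathcal D\in H_1(\TT^3,W)$ is the Poincar\'e dual class \cite{MT}, so that $\mathcal D\cdot S=\langle c_1,S\rangle$ for closed oriented surfaces $S$ avoiding $W$.

Let $C_j(k_j)$ be the Chern number of the slice on which $k_j$ is fixed, oriented by its positive normal. The total displacement $K$ of the Dirac string has components $K_j=\int_0^{2\pi}C_j(k_j)\,dk_j$. Since $C_j$ is a step function of total variation at most $|W|$,
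\begin{equation}\label{eqn:Riemann}
\sum_{k_j:\ Lk_j=\theta_j}C_j(k_j)=\frac{LK_j}{2\pi}+O(1)
\end{equation}
whenever these $L$ slices avoid $W$.

We use the following form of the bulk-boundary correspondence (\S4.3 of \cite{Thiang}; see \cite{Braverman,PSB} for general matrix size). Let $H_\theta$, $\theta\in\TT^3$, be a continuous family of Hermitian matrices. Let $\ell$ be a loop in $\TT^2$ such that $H_\theta-E$ is invertible whenever $(\theta_1,\theta_2)$ lies on $\ell$. Form the block Toeplitz operators in the variable $\theta_3$, and add any continuous family of compact self-adjoint operators. Their spectral flow across $E$ along $\ell$ is
\begin{equation}\label{eqn:Toeplitz}
{\rm sf}(\ell)=\langle c_1(\mathcal E),\TT\times\ell\rangle ,
\end{equation}
where $\mathcal E$ is the eigenbundle below $E$, and $\TT$ is the $\theta_3$-circle.

\section{The Weyl points of the averaged Green's function}\label{sec:average}
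\subsection{Supercells and tame resolvents}
Given periods $L_1,L_2,L_3$, put independent potentials on $\Lambda=\prod_j\ZZ/L_j\ZZ$ and extend them periodically. Let $H_\theta$ be the resulting operator on
\[
\mathcal H_\theta=\{\psi:\ZZ^3\to\CC^n\mid\psi(x+L_j{\bf e}_j)=e^{i\theta_j}\psi(x)\},
\]
with the $\ell^2$ norm of one cell. The maps $\delta_x$ are extended quasiperiodically. The space $\mathcal H_\theta$ is spanned by the plane waves with $p(k)=\theta$, where
\[
p:\TT^3\to\TT^3,\qquad p(k)=(L_1k_1,L_2k_2,L_3k_3).
\]
For such $k$, conjugation by $e^{-ik\cdot X}$ turns $H_\theta$ into an operator $H(k)$ on periodic functions. Its derivatives in $k$ are deterministic, translation invariant, and bounded by $C$.

For $z=E+i\eta$, put
\[
G=(H_\theta-z)^{-1},\qquad Y_x=\|G\delta_x\|_{\rm HS},\qquad Q=\max_{x\in\Lambda}Y_x .
\]
Since $G$ is normal, $G^*$ has the same $Y_x$. The average $\Gb=\EE G$ commutes with translations, so it is a direct sum of $n\times n$ matrices $\Gb(k,z)$, $k\in p^{-1}(\theta)$. These have positive imaginary part, and we define the \emph{self-energy} $\Sigma$ by
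\[
\Gb(k,z)^{-1}=h_0(k)+\Sigma(k,z)-z .
\]

In the clean system, $Q$ is bounded at the Weyl energy because $|k|^{-2}$ is locally integrable in three dimensions. We shall propagate this bound from $\eta=1$ to exponentially small $\eta$.

Fix a large constant $A\ge\sqrt n$, then a small $c_0>0$ depending on $A$, and put
\[
L_*=\lfloor\exp(c_0/200\lambda^2)\rfloor .
\]
The choice of $A$ is dictated by the two applications of Eq.\ \eqref{eqn:mean.square} below. To avoid circularity, only constants multiplying a positive power of $\lambda$ are allowed to depend on $A$ in those applications. Until \S\ref{sec:breakdown}, we always assume $L_j\le L_*$, $|E|\le1$ and $L_*^{-1}\le\eta\le1$.

\begin{definition}
The point $(\theta,z)$ is \emph{$a$-tame} if $\PP(Q>a)\le L_*^{-190}$.
\end{definition}
Points with $\eta=1$ are $A$-tame. The resolvent identity gives
\begin{equation}\label{eqn:step}
(\theta,z)\ \text{is $A$-tame and}\ |z'-z|\le\im z'\quad\Longrightarrow\quad(\theta,z')\ \text{is $2A$-tame}.
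\end{equation}
We take $c_0$ small enough that $\PP(\|\lambda V_x\|>1)\le e^{-c_0/\lambda^2}$. Then the next lemma applies at every $2A$-tame point. Its extra generality is needed in \S\ref{sec:supercell}.

\begin{lemma}\label{lem:variance}
Let the $V_x$, $x\in\Lambda$, be independent, but not necessarily centred or identically distributed. Suppose that all $\|V_x\|\le1$, or that all $V_x$ are Gaussian with $\EE\tr(V_x-\EE V_x)^2\le1$. If
\[
\PP(Q>2A\ \text{or}\ \|\lambda V\|>1)\le L_*^{-10},
\]
then for every $u\in\mathcal H_\theta$,
\[
\EE\|(G-\EE G)u\|^2\le C\lambda^2\|(\EE G)u\|^2,\qquad c\|u\|^2\le\EE\|Gu\|^2\le2\|(\EE G)u\|^2 .
\]
The same holds for $G^*$.
\end{lemma}
\begin{proof}
When $\|\lambda V\|\le1$, we have $\|H_\theta-z\|\le C$. Hence $\EE\|Gu\|^2\ge c\|u\|^2$.

In the bounded case, let a superscript $y$ mean that $V_y$ is replaced by an independent copy $V_y'$. Then
\begin{equation}\label{eqn:one.site}
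G-G^y=\lambda\,G^y\delta_y(V_y'-V_y)\delta_y^*G ,
\end{equation}
so $\|(G-G^y)u\|\le2\lambda Q^y|(Gu)(y)|$. Apply the Efron--Stein inequality (\cite{BLM}, Theorem 3.1), using $\|G\|,\|G^y\|\le1/\eta$ on the event $Q^y>2A$:
\[
\EE\|(G-\EE G)u\|^2\le C\lambda^2\big(\EE\|Gu\|^2+|\Lambda|\eta^{-4}L_*^{-10}\|u\|^2\big)\le C\lambda^2\,\EE\|Gu\|^2 .
\]
In the Gaussian case, write $V_y=\EE V_y+\sum_\alpha\xi_{y\alpha}B_{y\alpha}$, with independent standard normals $\xi_{y\alpha}$ and $\sum_\alpha\|B_{y\alpha}\|_{\rm HS}^2\le1$. Then $\sum_{y,\alpha}\|\partial_{y\alpha}Gu\|^2\le\lambda^2Q^2\|Gu\|^2$, and the Gaussian Poincar\'e inequality gives the same bound.

Finally, substitute $\EE\|Gu\|^2=\EE\|(G-\EE G)u\|^2+\|(\EE G)u\|^2$ and absorb the variance into the left side.
\end{proof}

\begin{lemma}\label{lem:improve}
A $2A$-tame point with $\EE Y_0^2\le(A/10)^2$ is $A$-tame.
\end{lemma}
\begin{proof}
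Fix $x$, and put $Z=\min\{A,\max(Y_x,Q/10)\}$. The hypotheses give $\EE Z\le A/2$.

In the Gaussian case, $|\nabla_\xi Y_w|^2\le\lambda^2\sum_yY_y^2\|G_{yw}\|_{\rm HS}^2\le\lambda^2Q^4$ for every $w$. Also, $Q<10A$ wherever $Z<A$. Thus $Z$ is a $100A^2\lambda$-Lipschitz function of $\xi$.

In the bounded case, suppose that some change of $V_y$ gives $Z^y<Z$. Then $Q^y<10A$, and Eq.\ \eqref{eqn:one.site} gives
\[
|Y_w-Y_w^y|\le20A\lambda\|G_{yw}\|_{\rm HS}\le20A\lambda Y_w\qquad\text{for all }w .
\]
In particular $Q\le20A$. Let $w$ be a site realising $\max(Y_x,Q/10)$ for the original potential. It does not depend on $y$, and $Z-Z^y\le|Y_w-Y_w^y|$. Therefore
\[
\sum_y\big(Z-\inf_{V_y'}Z^y\big)^2\le(20A\lambda)^2(20A)^2=:v .
\]

In both cases, $\PP(Z-\EE Z>t)\le e^{-t^2/2v}$ (\cite{BLM}, Theorems 5.6 and 6.7). So $\PP(Y_x>A)\le\PP(Z=A)\le e^{-c_0/\lambda^2}\le L_*^{-200}$, for a $c_0$ depending only on $A$. Now sum over $x$.
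\end{proof}

Let $m(k,z)$ be the smallest absolute value of an eigenvalue of $\re\big(\Gb(k,z)^{-1}\big)$.

\begin{lemma}\label{lem:self.energy}
At a $2A$-tame point, for $k\in p^{-1}(\theta)$, we have
\[
\|\Gb(k,z)^{-1}\|\le C,\qquad\|\nabla_k\Sigma\|+\|\partial_z\Sigma\|\le C\lambda^2 ,
\]
and $\|\Sigma\|\le C\lambda^2$ if $\eta=1$. Furthermore,
\begin{equation}\label{eqn:mean.square}
\EE Y_0^2\le\frac{32n}{|\Lambda|}\sum_{k\in p^{-1}(\theta)}\max\{\eta,m(k,z)\}^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is in Lemma \ref{lem:variance}. For the derivatives, work with $H(k)$, and let $\iota$ embed $\CC^n$ isometrically as the constant functions, so that $\Gb(k,z)=\iota^*\Gb\iota$. Let $D$ be the derivative of $H(k)-z$ in $k_j$ or in $z$. The corresponding derivative of $\Gb$ is
\[
-\EE[GDG]=-\Gb D\Gb-\EE[(G-\Gb)D(G-\Gb)].
\]
The first term accounts for the derivative of $h_0(k)-z$. Hence
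\[
\partial\Sigma=\Gb(k,z)^{-1}\,\iota^*\EE[(G-\Gb)D(G-\Gb)]\iota\,\Gb(k,z)^{-1}.
\]
This is $O(\lambda^2)$ by Cauchy--Schwarz and Lemma \ref{lem:variance}, applied to $G$ and $G^*$. At $\eta=1$, use $\Gb=G_0+\lambda^2G_0\EE[VGV]G_0$, where $G_0$ is the clean resolvent.

Next, $\im\Gb=\eta\,\EE G^*G$ lies between $\eta\Gb^*\Gb$ and $2\eta\Gb^*\Gb$. So $\eta\le-\im(\Gb^{-1})\le2\eta$, and $\|\Gb(k,z)\|\le4/\max\{\eta,m(k,z)\}$. Eq.\ \eqref{eqn:mean.square} follows, since $|\Lambda|\,\EE Y_0^2=\EE\|G\|_{\rm HS}^2\le2\|\Gb\|_{\rm HS}^2$.
\end{proof}

\subsection{The effective Weyl Hamiltonian}
Let $\Gb_*$ be the averaged Green's function for the periods $L_1=L_2=L_3=L_*$.

\begin{proposition}\label{prop:effective}
There are an energy $E_\lambda=O(\lambda^2)$ and a Weyl symbol $h_\lambda$ with $\|h_\lambda-h_0\|_{C^1}\le C\lambda^2$, such that the following hold.
\begin{itemize}
\item[(a)] For $2/L_*\le\eta\le1$ and all $k$, we have $\|\Gb_*(k,E_\lambda+i\eta)^{-1}\|\le C$ and
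\[
\big\|\re\big(\Gb_*(k,E_\lambda+i\eta)^{-1}\big)-h_\lambda(k)\big\|\le C\lambda^2\eta .
\]
\item[(b)] For the non-periodic operator $H$ and all $\varepsilon\ge L_*^{-1/4}$,
\[
\mathcal N(\varepsilon):=\tau\big(1_{[E_\lambda-\varepsilon,E_\lambda+\varepsilon]}(H)\big)\le C\varepsilon^3 .
\]
\end{itemize}
\end{proposition}
\begin{proof}
In this proof, $z$ is called tame if $(\theta,z)$ is tame for all $\theta$. Let $\alpha_0$ be as in Lemma \ref{lem:cones}. Call $z$ \emph{reachable} if it is joined to $i$ by a path of length at most $4$, consisting of $2A$-tame points with $|\re z|\le\alpha_0/2$.

For reachable $z$, Lemma \ref{lem:self.energy} shows that $S_z=\re\Sigma(\cdot,z)-\re z$ has $C^1$ norm at most $\alpha_0$. So Lemma \ref{lem:cones} applies to $\re(\Gb_*^{-1})=h_0+S_z$. This symbol inherits the symmetries of Definition \ref{defn:model}; an antiunitary symmetry exchanges $\Gb_*$ with its adjoint. All its cones therefore have the same energy $e(z)$. Along a segment of reachable points,
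\begin{equation}\label{eqn:cone.energy}
e(z')=e(z)-\re(z'-z)+O(\lambda^2|z'-z|).
\end{equation}
The function $m(\cdot,z)$ is Lipschitz and $\eta\ge1/L_*$, so the sum in Eq.\ \eqref{eqn:mean.square} is comparable to an integral. A dyadic decomposition and Lemma \ref{lem:cones}(b) bound it by $C(1+e(z)^2/\eta)$. For $A$ large, Lemma \ref{lem:improve} now gives
\begin{equation}\label{eqn:bootstrap}
z\ \text{is reachable and}\ e(z)^2\le\im z\quad\Longrightarrow\quad z\ \text{is $A$-tame}.
\end{equation}

{\bf Descent.} Put $\eta_j=(3/4)^j$, and let $J$ be the last index with $\eta_J\ge1/L_*$. Define
\[
z_0=i,\qquad z_{j+1}=z_j+e(z_j)-i\eta_j/4\qquad(j<J).
\]
We claim that $z_j$ is reachable and $A$-tame, with $|e(z_j)|\le C\lambda^2\eta_j$. This holds for $j=0$. If it holds up to $j$, the next step has length at most $\eta_j/2$, and these lengths sum to at most $2$. By Eq.\ \eqref{eqn:step}, the segment to $z_{j+1}$ is reachable. In Eq.\ \eqref{eqn:cone.energy} the first two terms cancel, so $|e(z_{j+1})|\le C\lambda^2\eta_{j+1}$ with a constant independent of $j$. Then Eq.\ \eqref{eqn:bootstrap} closes the induction. Set
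\[
E_\lambda=\re z_J+e(z_J),\qquad h_\lambda=h_0+\re\Sigma(\cdot,z_J)-E_\lambda .
\]
The cones of $h_\lambda$ are at energy zero, so it is a Weyl symbol. Also $|E_\lambda-\re z_j|\le C\lambda^2\eta_j$.

Given $\eta\in[2/L_*,1]$, choose $j\le J$ with $\eta\le\eta_j\le4\eta/3$. The segment from $z_j$ to $z=E_\lambda+i\eta$ is reachable, and $|e(z)|\le C\lambda^2\eta$, so $z$ is $A$-tame. It is joined to $z_J$ by a $2A$-tame path of length $O(\eta)$. Lemma \ref{lem:self.energy} gives (a).

{\bf Counting states.} Put $\alpha_1=\min(1/4,\alpha_0/2)$. Move horizontally from $E_\lambda+i\eta$ in steps of length at most $\eta$. While $|E-E_\lambda|\le\alpha_1\sqrt\eta$, Eq.\ \eqref{eqn:cone.energy} gives $|e(E+i\eta)|\le\sqrt\eta$. So Eqs.\ \eqref{eqn:step} and \eqref{eqn:bootstrap} apply at each step, and $\EE Y_0^2\le C$ for all $\theta$. Averaging over $\theta$ gives
\[
\eta^{-1}\int_{\TT^3}\tr\im\Gb_*(k,E+i\eta)\,dk\le C .
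\]
For $\eta\ge L_*^{-1/2}$, Eq.\ \eqref{eqn:local.Green} transfers this to the non-periodic operator, where it reads $\tau(|H-E-i\eta|^{-2})\le C$. If $\varepsilon\le\alpha_1^2$, take $\eta=(\varepsilon/\alpha_1)^2\le\varepsilon$. Then
\[
\mathcal N(\varepsilon)\le\int_{|E-E_\lambda|\le\varepsilon}\eta\,\tau\big(|H-E-i\eta|^{-2}\big)\,dE\le C\varepsilon^3 .
\]
For larger $\varepsilon$, use $\mathcal N\le n$.
\end{proof}

We write $W_\lambda$, $\mathcal D_\lambda$ and $K_\lambda$ for the Weyl points, Dirac string and displacement of $h_\lambda$. The linear homotopy from $h_0$ to $h_\lambda$ is invertible outside balls of radius $C\lambda^2$ about the $k^a$. So $\mathcal D_\lambda$ is the clean Dirac string with its ends moved by $O(\lambda^2)$, and $K_\lambda=K_0+O(\lambda^2)$, where $K_0$ is the clean displacement.

\section{Fermi arcs via spectral flow: disordered supercells}\label{sec:supercell}
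\subsection{Stability of the Dirac string against bulk disorder}
\begin{theorem}\label{thm:supercell}
For each $0<\kappa\le1$, there are $c_\kappa,\lambda_\kappa>0$ with the following property. Let $\lambda\le\lambda_\kappa$, let the periods satisfy
\[
\kappa^{-2}\le L:=\min_jL_j\le\max_jL_j\le\exp(c_\kappa/\lambda^2),
\]
and put $\Theta=\{\theta\in\TT^3\mid\dist(p^{-1}(\theta),W_\lambda)\ge\kappa/L\}$. Outside an event of probability $L_*^{-99}\le e^{-c/\lambda^2}$:
\begin{itemize}
\item[(a)] For all $\theta\in\Theta$, $H_\theta$ has no spectrum within $\gamma=c\kappa/L$ of $E_\lambda$.
\item[(b)] Over $\Theta$, the eigenbundle $\mathcal E_V$ of $H_\theta$ below $E_\lambda$ is isomorphic to the direct image $p_*\mathcal E(h_\lambda)$, whose fibre is $\bigoplus_{p(k)=\theta}\mathcal E(h_\lambda)_k$.
\end{itemize}
\end{theorem}
For equal periods, $\Theta$ is the complement of the balls of radius $\kappa$ about $p(W_\lambda)$.

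\begin{proof}
Take $c_\kappa$ small enough that $L_j\le L_*^{1/100}$, and put $\eta_-=L_*^{-1/4}$. Let $m_\lambda(k)$ be the smallest absolute value of an eigenvalue of $h_\lambda(k)$. For $k\in p^{-1}(\Theta)$, Lemma \ref{lem:cones} gives
\[
m_\lambda(k)\ge c\dist(k,W_\lambda)\ge c\kappa/L .
\]
Choose the constant in $\gamma$ so that $m_\lambda(k)\ge8\gamma$ for these $k$. For small $\lambda$, we have $\eta_-\le\gamma$.

{\bf Step 1: tameness.} Fix $\theta\in\Theta$. Move $z$ vertically from $E_\lambda+i$ to $E_\lambda+i\eta_-$, and then horizontally by at most $\gamma$. We claim that all points on this path are $A$-tame and satisfy
\begin{equation}\label{eqn:close}
\big\|\re\big(\Gb(k,z)^{-1}\big)-h_\lambda(k)\big\|\le\tfrac12\big(\eta+m_\lambda(k)\big),\qquad k\in p^{-1}(\theta).
\end{equation}
By Eq.\ \eqref{eqn:step} and induction along the path, we may assume that it is $2A$-tame up to $z$.

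Put $\eta_+=\min\{1,C'L^{-1}\log(L/\lambda)\}$, with $C'$ a large constant. If $\eta_+\le\eta<1$, then Eq.\ \eqref{eqn:local.Green} gives $\|\Gb(k,z)-\Gb_*(k,z)\|\le\lambda^2\eta$. Both inverses are bounded, so by Prop.\ \ref{prop:effective}(a), the left side of Eq.\ \eqref{eqn:close} is at most $C\lambda^2\eta$. At $\eta=1$, the same bound follows from Lemma \ref{lem:self.energy}. If $\eta<\eta_+$, integrate $\partial_z\Sigma$ from $E_\lambda+i\eta_+$. The left side is then at most $C\lambda^2\eta_++2\gamma$, and
\[
C\lambda^2\eta_+\le CC'\big(c_\kappa+\lambda^2\log(1/\lambda)\big)/L\le2\gamma
\]
for small $c_\kappa,\lambda_\kappa$. This proves Eq.\ \eqref{eqn:close}.

It follows that $\max\{\eta,m(k,z)\}\ge m_\lambda(k)/3$. For $s\ge1/L$, a fraction at most $Cs^3$ of $p^{-1}(\theta)$ lies within $s$ of $W_\lambda$. So Eq.\ \eqref{eqn:mean.square} gives
\[
\EE Y_0^2\le C\big(1+L^{-3}(L/\kappa)^2\big)\le2C,
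\]
with $C$ independent of $\kappa$. For $A$ large, Lemma \ref{lem:improve} proves the claim.

{\bf Step 2: the gap.} Let $\mathcal B$ be the set of potentials for which $\|\lambda V\|>1$, or $Q>2A$ at some $\theta\in\Theta$, $z=E+i\eta_-$ with $|E-E_\lambda|\le\gamma$. Changing $H(k)-z$ by a Hermitian operator of norm at most $\eta_-$ at most doubles $Q$. So it suffices to test $Q\le A$ on a net of $C\eta_-^{-4}$ points $(\theta,E)$, and Step 1 gives $\PP(\mathcal B)\le L_*^{-180}$. Outside $\mathcal B$, we have $\|G\|\le2A|\Lambda|^{1/2}<1/\eta_-$, so $E$ is not an eigenvalue. This proves (a).

{\bf Step 3: from the sample to the average.} Let $V'$ be an independent copy of $V$, and $0\le s\le1$. In the bounded case, form $V^s$ by replacing each $V_x$ by $V_x'$, independently with probability $s$. In the Gaussian case, put $V^s=\cos(\pi s/2)V+\sin(\pi s/2)V'$. Each $V^s$ has the law of $V$, and its conditional law given $V$ is of the type allowed in Lemma \ref{lem:variance}. At $z=E_\lambda+i\eta_-$, define
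\[
G_s=\EE[\,G(V^s)\mid V\,],\qquad\beta_s=\PP(V^s\in\mathcal B\mid V).
\]
Thus $G_s$ is continuous in $(s,\theta)$, and runs from $G$ at $s=0$ to $\Gb$ at $s=1$.

Since $\EE\int_0^1\beta_s\,ds=\PP(\mathcal B)$, we may discard an event of probability $L_*^{-99}$ and assume that $V\notin\mathcal B$ and $\int_0^1\beta_s\,ds\le L_*^{-80}$. Then $\beta_s\le L_*^{-10}$ outside a set of $s$ of measure $L_*^{-70}$. For the remaining $s$ and all $\theta\in\Theta$, Lemma \ref{lem:variance} gives $\|G_su\|\ge c\|u\|$ for every $u$. Moreover,
\[
\|\im G_s\|\le\eta_-\,\EE\big[\|G(V^s)\|^2\mid V\big]\le\eta_-\big(4A^2|\Lambda|+\eta_-^{-2}\beta_s\big),
\]
which tends to zero with $\lambda$. So the eigenvalues of $\re G_s$ have absolute value at least $c/2$.

The map $s\mapsto G_s$ has Lipschitz constant at most $C|\Lambda|\eta_-^{-2}\le L_*$. This follows by coupling the replacements in the bounded case, and from the resolvent identity in the Gaussian case. Therefore $\re G_s$ is invertible for \emph{every} $s\in[0,1]$ and $\theta\in\Theta$. Its negative eigenbundles at $s=0$ and $s=1$ are then isomorphic.

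At $s=0$, this bundle is $\mathcal E_V$. At $s=1$, we have $\re\Gb=\Gb^*\re(\Gb^{-1})\Gb$. So $\Gb$ maps it onto a maximal negative subbundle for the form $\re(\Gb^{-1})$, which projects isomorphically onto the negative eigenbundle of $\re(\Gb^{-1})$. By Eq.\ \eqref{eqn:close}, the linear homotopy from $\re(\Gb^{-1})$ to $\bigoplus_{p(k)=\theta}h_\lambda(k)$ is invertible. This proves (b).
\end{proof}

\subsection{Homology of disordered Fermi arcs}
Restrict the periodised operator to $x_3\ge0$. At fixed $(\theta_1,\theta_2)$, it is a block Toeplitz operator with symbol $H_\theta$. We may add any continuous family of compact self-adjoint operators, chosen after $V$ is known. This includes every finite-range reconstruction of the surface with periods $L_1,L_2$. Let $\pi:\TT^3\to\TT^2$ forget $\theta_3$.

\begin{corollary}\label{cor:sf}
Outside the exceptional event of Theorem \ref{thm:supercell}, for every such surface perturbation and every loop $\ell$ with $\pi^{-1}(\ell)\subset\Theta$, the spectral flow across $E_\lambda$ is the intersection number
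\[
{\rm sf}(\ell)=\ell\cdot\pi_*p_*\mathcal D_\lambda .
\]
In particular, for such a loop with $\theta_2$ fixed and $\theta_1$ increasing by $2\pi$, it is $L_2K_{\lambda,2}/2\pi+O(1)$.
\end{corollary}
\begin{proof}
Locally, $p_*\mathcal E(h_\lambda)$ is a direct sum over the sheets of $p$, and so its Chern form is the sum over the sheets. For a closed surface $S$ in $\Theta$, Theorem \ref{thm:supercell} therefore gives
\begin{equation}\label{eqn:push}
\langle c_1(\mathcal E_V),S\rangle=\langle c_1(\mathcal E(h_\lambda)),p^{-1}S\rangle=\mathcal D_\lambda\cdot p^{-1}S=p_*\mathcal D_\lambda\cdot S .
\end{equation}
Take $S=\TT\times\ell$ in Eq.\ \eqref{eqn:Toeplitz}. The last statement follows from Eq.\ \eqref{eqn:Riemann}.
\end{proof}

As in \S4.4 of \cite{Thiang}, these spectral flows are the signed intersection numbers of the Fermi arc with loops, and they determine its homology class relative to the excluded discs. The arc thus joins the folded Weyl points, and winds as $\pi_*p_*\mathcal D_\lambda$ does. The renormalisation cannot be omitted, since a shift of $W$ by $\lambda^2$ moves the folded points around the torus about $\lambda^2L$ times.

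\subsection{Breakdown at larger sizes}\label{sec:breakdown}
For scalar Gaussian disorder, the order $\log L\sim\lambda^{-2}$ in Theorem \ref{thm:supercell}(a) cannot be improved. The mechanism is the rare resonance of \cite{NHS}. Here we allow all sizes, and let $r$ be the range of $H_0$.

\begin{proposition}\label{prop:breakdown}
Let $V_x=v_x1_n$, with $v_x$ centred Gaussian of variance $1/n$. For equal periods $L>2r+1$, any $\theta$, $|E|\le1$ and $0<\gamma\le1$,
\[
\PP\big(\dist(E,\sigma(H_\theta))\ge\gamma\big)\le e^{C/\lambda^2}\gamma^{-1}L^{-3/2}+Ce^{-c/\lambda^2}.
\]
In particular, a gap of order $1/L$ is exponentially improbable for $L\ge e^{3C/\lambda^2}$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the gap event, and on it put $G=(H_\theta-E)^{-1}$. Let $B_x$ be the ball of radius $r$ about $x$. Call $x$ \emph{good} if $\mathcal A$ occurs, and $|\lambda v_y|\le1$ and $\|G\delta_y\|_{\rm HS}^2\le L^{3/2}$ for all $y\in B_x$.

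On $\mathcal A$, we have $\|G\delta_y\|_{\rm HS}^2\le2\gamma^{-1}\im\tr\,[(H_\theta-E-i\gamma)^{-1}]_{yy}$. The last block equals $(\lambda v_y+\Gamma)^{-1}$, where $\Gamma$ is independent of $v_y$ and $\im\Gamma<0$. The imaginary part of its trace has integral $n\pi/\lambda$ in $v_y$. By Markov's inequality,
\begin{equation}\label{eqn:good}
\PP(x\ \text{good})\ge\PP(\mathcal A)-Ce^{-c/\lambda^2}-C(\lambda\gamma)^{-1}L^{-3/2}.
\end{equation}

Choose a subset of $B_x$ uniformly at random and resample the potential on it, obtaining $V'$. Call this a \emph{success} if $|\lambda v_y'|\le C_1$ on $B_x$ and the new operator has an eigenvalue within $\gamma/2$ of $E$. We claim that, for a suitable constant $C_1$, success has conditional probability at least $\gamma e^{-C/\lambda^2}$ whenever $x$ is good.

Since $[(H_\theta-E)G]_{xx}=1$, some $y\in B_x$ has $\|G_{yx}\|\ge c_1$, where $0<c_1\le1$. Suppose first that $G_{xx}$ or $G_{yy}$ has an eigenvalue $\mu$ with $|\mu|\ge c_1^2/4$. Adding $-1/\mu$ to $\lambda v$ at that site makes $E$ an eigenvalue, and every shift within $\gamma/2$ of this one is a success. Otherwise $y\neq x$, and we first add any $s\in[1,2]$ to $\lambda v_y$. This changes $G_{xx}$ to $G_{xx}-G_{xy}(s^{-1}+G_{yy})^{-1}G_{yx}$, which has norm at least $c_1^2/4$. Then proceed at $x$ as before. The density of $\lambda v$ on $[-C_1,C_1]$ is at least $e^{-C/\lambda^2}$, which proves the claim.

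For each potential with an eigenvalue $E'$ within $\gamma/2$ of $E$, fix one such eigenvalue and a unit eigenvector $\psi$, measurably. After a success at a good $x$, the pair belonging to $V'$ satisfies
\[
\psi=-(H_\theta-E')^{-1}\lambda(V'-V)\psi,\qquad\text{so}\qquad1\le CL^{3/2}\sum_{y\in B_x}|\psi(y)|^2 .
\]
For a given $\psi$, at most $CL^{3/2}$ sites $x$ satisfy this inequality. As $V'$ has the law of $V$, summing over $x$ gives $L^3\gamma e^{-C/\lambda^2}\PP(x\ \text{good})\le CL^{3/2}$. Combine this with Eq.\ \eqref{eqn:good}.
\end{proof}

\section{Fermi arcs without periodicity: general half-spaces}\label{sec:halfspace}
Now let $V$ be independent on all of $\ZZ^3$. Fix bounds $r,b$ for the range and the hopping norms, valid for $H_0$.

\begin{definition}
Let $\nu\in\RR^3$ be a unit vector, and $d\ge0$. A \emph{termination} of $H$ is a self-adjoint operator $\wt H$ on $\ell^2(\{x\cdot\nu\ge0\};\CC^n)$ of range at most $r$, such that $\|\wt H_{xy}\|\le b$ for $x\ne y$, and $\wt H_{xy}=H_{xy}$ whenever $x\cdot\nu,\,y\cdot\nu\ge d$.
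\end{definition}
Within depth $d$, the operator is otherwise arbitrary. It need not be stationary or weakly disordered, and it may depend on $V$. Rough boundaries are obtained by decoupling sites.

With no loops available, we replace the spectral flow per unit length by the current per unit energy. Fix a real $f\in C_c^\infty(-1,1)$ with $\int f^2=1$, and put
\[
f_\varepsilon(E)=\varepsilon^{-1/2}f\big((E-E_\lambda)/\varepsilon\big),\qquad g_\varepsilon=f_\varepsilon^2 .
\]
Let $\chi$ be the indicator function of the flat cylinder
\[
0\le x\cdot\nu\le d+\varepsilon^{-3/2},\qquad|x-(x\cdot\nu)\nu|\le R .
\]
The states near the surface in the energy window are described by the positive finite-rank operator
\[
\varrho=f_\varepsilon(\wt H)\,\chi\,f_\varepsilon(\wt H),\qquad\varrho_t=e^{-it\wt H}\varrho\,e^{it\wt H}.
\]
The velocities are $v_j=i[H,X_j]$ and $\wt v_j=i[\wt H,X_j]$. In this section, constants may also depend on $f,r,b$, but not on $\nu,d,\varepsilon,\lambda$.

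\begin{theorem}\label{thm:halfspace}
Let $\lambda$ be small and $\exp(-c/\lambda^2)\le\varepsilon\le1$, and fix any $\nu,d$. With probability tending to one as $R\to\infty$, the following hold simultaneously for all terminations and all $t\in\RR$:
\begin{align}
\left|\frac{\Tr(\varrho\,\wt v)}{\pi R^2}-\frac{K_\lambda\times\nu}{4\pi^2}\right|&\le C\varepsilon,\label{eqn:current}\\
\frac{\|\varrho_t-\varrho\|_1}{\pi R^2}&\le C\varepsilon^2|t|.\label{eqn:lifetime}
\end{align}
Consequently, the total displacement per unit area is
\begin{equation}\label{eqn:ballistic}
\frac{\Tr\big(X(\varrho_t-\varrho)\big)}{\pi R^2}=t\left(\frac{K_\lambda\times\nu}{4\pi^2}+O(\varepsilon+\varepsilon^2|t|)\right).
\end{equation}
\end{theorem}

By Eq.\ \eqref{eqn:current}, the weight of $\varrho$ per unit area is at least $c|K_\lambda\times\nu|-C\varepsilon$. A bulk layer of thickness $\varepsilon^{-3/2}$ has mean weight only $\varepsilon^{-3/2}\tau(g_\varepsilon(H))=O(\varepsilon^{1/2})$, so these states are due to the surface. By \S\ref{sec:locality}, their weight per unit area below depth $d+2\varepsilon^{-3/2}$ is $O(\varepsilon)$. For the smallest allowed $\varepsilon$, they therefore stay in this layer, and move along it ballistically, for a time exponentially large in $\lambda^{-2}$.

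\subsection{The bulk invariant}
For $g\in C_c^\infty(\RR)$, write $g(E)=\int\hat g(t)e^{itE}dt$, and define
\[
B_j^g=\int\hat g(t)\int_0^t\Big(1-\frac ut\Big)e^{i(t-u)H}v_je^{iuH}\,du\,dt,\qquad M_{ij}(g)=\re\tau(v_iB_j^g).
\]
Left and right multiplication by $H$ commute on $L^2(\tau)$. So there are complex measures $\mu_{ij}$ on $\RR^2$ with
\[
\mu_{ij}(I\times I')=\tau\big(1_I(H)v_i1_{I'}(H)v_j\big).
\]
Complex conjugation of $\mu_{ij}$ has the same effect as exchanging $i,j$, or exchanging the two variables. By Cauchy--Schwarz, both marginals of $|\mu_{ij}|$ are bounded by $C$ times the density of states measure. For real $g$ with primitive $F$, the definition becomes
\begin{align*}
M_{ij}(g)&=\im\int k_g\,d\mu_{ij},\\
k_g(a,a')&=\int_0^1(1-s)\,g'\big(sa+(1-s)a'\big)\,ds=\frac{F(a)-F(a')-g(a')(a-a')}{(a-a')^2}.
\end{align*}
In particular, $M$ is antisymmetric, and $|M_{ij}(g)|\le C\|g'\|_\infty$. We need two further consequences.

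First, let $g$ be supported within $\varepsilon$ of $E_\lambda$, with $\int g=0$. Then $k_g$ vanishes when both variables lie outside this window, so
\begin{equation}\label{eqn:window}
|M_{ij}(g)|\le C\|g'\|_\infty\,\mathcal N(\varepsilon).
\end{equation}

Second, let $g$ be supported in a spectral gap, with $\int g=1$. Let $P$ be the spectral projection below the gap, and $\partial_jP=i[P,X_j]$. The spectral kernel of $\partial_jP$ is that of $v_j$ multiplied by $(P(a)-P(a'))/(a-a')$. Hence $\zeta=\tau(P\,\partial_iP\,\partial_jP)$ is the integral of $(a-a')^{-2}d\mu_{ij}$ over $a$ below and $a'$ above the gap. On the spectrum, $F=1-P$ and $g=0$. Therefore
\begin{equation}\label{eqn:gap.Chern}
M_{ij}(g)=\im(\bar\zeta-\zeta)=i\tau\big(P[\partial_iP,\partial_jP]\big).
\end{equation}
We shall apply this to a supercell, where Theorem \ref{thm:supercell} supplies the gap.

\begin{lemma}\label{lem:bulk}
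For $\exp(-c/\lambda^2)\le\varepsilon\le1$, we have $M_{12}(g_\varepsilon)=K_{\lambda,3}/4\pi^2+O(\varepsilon)$, and likewise for cyclic permutations of the indices.
\end{lemma}
\begin{proof}
Use Theorem \ref{thm:supercell} with $\kappa=1/N$ and equal periods $L=\lfloor\exp(c_\kappa/\lambda^2)\rfloor$. The $N$ excluded balls cover a length at most $2$ of the $\theta_3$-circle, so some slice $\{\theta_3={\rm const}\}$ lies in $\Theta$. Let $H'$ be the periodised operator on $\ZZ^2\times\ZZ/L\ZZ$ with this twist, and let $\tau'(B)=L^{-3}\sum_x\tr B_{xx}$, summed over one cell. For each potential, define $M_{12}'$ and $\mathcal N'$ from $H'$ and $\tau'$. Eqs.\ \eqref{eqn:window} and \eqref{eqn:gap.Chern} hold for these too, with the same proofs.

Under the Bloch transform to $H(k)$, $\partial_j$ becomes $\partial/\partial k_j$, and $\tau'$ becomes $(4\pi^2L)^{-1}\int\Tr\,dk_1dk_2$ over $[0,2\pi/L]^2$. So outside the exceptional event, Eq.\ \eqref{eqn:gap.Chern} says that $2\pi L\,M_{12}'(g_\gamma)$ is the Chern number of $\mathcal E_V$ on the slice. By Eqs.\ \eqref{eqn:push} and \eqref{eqn:Riemann}, this is $LK_{\lambda,3}/2\pi+O(1)$. The exceptional event has probability less than $L^{-3}$, and on it $|M_{12}'(g_\gamma)|\le CL^2$. Hence
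\[
\EE M_{12}'(g_\gamma)=K_{\lambda,3}/4\pi^2+O(1/L).
\]

Put $\varepsilon_1=L^{-9/10}$. A smooth window of this width does not detect the periodisation (\S\ref{sec:locality}). So $\EE M_{12}'(g_{\varepsilon_1})=M_{12}(g_{\varepsilon_1})+O(1/L)$. Using a smooth majorant and Prop.\ \ref{prop:effective}(b), we also get $\EE\mathcal N'(\varepsilon_1)\le C\varepsilon_1^3$. By Eq.\ \eqref{eqn:window},
\[
\EE|M_{12}'(g_{\varepsilon_1}-g_\gamma)|\le CL^2\varepsilon_1^3=CL^{-7/10}.
\]

Finally, for $\varepsilon_1\le s\le s'\le2s$, Eq.\ \eqref{eqn:window} and Prop.\ \ref{prop:effective}(b) give $|M_{12}(g_{s'}-g_s)|\le Cs$. Summing dyadically, $|M_{12}(g_\varepsilon-g_{\varepsilon_1})|\le C\varepsilon$. This proves the lemma for $\varepsilon\ge L^{-1/2}$.
\end{proof}

\subsection{The surface current and its lifetime}
\begin{proof}[Proof of Theorem \ref{thm:halfspace}]
Put $\Phi=i[\wt H,\chi]$, which has finite rank, and abbreviate $\wt f=f_\varepsilon(\wt H)$.

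{\bf Moving the current into the bulk.} Since $\chi$ commutes with $X_j$,
\[
0=\Tr\big(\chi[e^{it\wt H},X_j]\big)=\int_0^t\Tr\big(e^{is\wt H}\chi e^{-is\wt H}\,e^{it\wt H}\wt v_j\big)\,ds .
\]
Substitute $e^{is\wt H}\chi e^{-is\wt H}=\chi+\int_0^se^{iu\wt H}\Phi e^{-iu\wt H}du$, divide by $t$, and integrate against $\hat g_\varepsilon$. The result is
\[
\Tr\big(\chi g_\varepsilon(\wt H)\wt v_j\big)=-\Tr\big(\Phi\wt B_j^{g_\varepsilon}\big),
\]
where a tilde means that $\wt H$ replaces $H$. The same substitution gives
\[
\Tr\big([\wt f,\chi]\wt f\,\wt v_j\big)=\Tr(\Phi\wt T_j),\qquad
T_j=\int\hat f_\varepsilon(t)\int_0^te^{i(t-u)H}f_\varepsilon(H)v_je^{iuH}\,du\,dt .
\]
Adding these identities,
\begin{equation}\label{eqn:exact}
\Tr(\varrho\,\wt v_j)=-\re\Tr\big(\Phi(\wt B_j^{g_\varepsilon}-\wt T_j)\big).
\end{equation}
Both operators in the bracket have norm at most $C\varepsilon^{-2}$.

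The blocks $\Phi_{xy}=i\wt H_{xy}(\chi(y)-\chi(x))$ live on bonds leaving the cylinder. At fixed $\varepsilon,d$, there are $O(R)$ bonds near its side, and they contribute $o(R^2)$ uniformly in $\wt H$. The remaining $O(R^2)$ bonds cross its base, at distance about $\varepsilon^{-3/2}$ from the modified layer. By \S\ref{sec:locality}, we may remove the tildes there, at a cost $O(\varepsilon)$ per bond. What remains does not depend on the termination.

For a fixed $a\in\ZZ^3$, there is one bond $(x,x+a)$ crossing the base for each lattice line $x+\ZZ a$ that does so. The sum of $\chi(x+a)-\chi(x)$ over these bonds is therefore $-(a\cdot\nu)\pi R^2+O(R)$. The field
\[
x\mapsto\tr\big(iH_{x,x+a}(B_j^{g_\varepsilon}-T_j)_{x+a,x}\big)
\]
is a bounded stationary function of the i.i.d.\ potential, so its covariance tends to zero at infinity. Its average over these bonds, when $a\cdot\nu\ne0$, thus converges in probability to its expectation. Since $(v_i)_{x,x+a}=ia_iH_{x,x+a}$, Eq.\ \eqref{eqn:exact} gives, with probability tending to one,
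\[
\frac{\Tr(\varrho\,\wt v_j)}{\pi R^2}=\sum_i\nu_i\big(M_{ij}(g_\varepsilon)-\re\tau(v_iT_j)\big)+O(\varepsilon).
\]
The second term is small:
\[
|\tau(v_iT_j)|=\left|\int f_\varepsilon(a')\frac{f_\varepsilon(a)-f_\varepsilon(a')}{a-a'}\,d\mu_{ij}(a,a')\right|\le C\varepsilon^{-2}\mathcal N(\varepsilon)\le C\varepsilon .
\]
Lemma \ref{lem:bulk} now gives Eq.\ \eqref{eqn:current}.

{\bf Leakage.} We have $\frac{d}{dt}\varrho_t=-e^{-it\wt H}\wt f\Phi\wt fe^{it\wt H}$, and
\[
\|\wt f\Phi\wt f\|_1\le\sum_{x,y}\|\Phi_{xy}\|\,\|\wt f\delta_x\|_{\rm HS}\|\wt f\delta_y\|_{\rm HS}\le C\sum_x\tr g_\varepsilon(\wt H)_{xx},
\]
where the last sum runs over endpoints of the bonds supporting $\Phi$. The side again contributes $o(R^2)$. At the base, we may remove the tilde at a cost $O(\varepsilon^2)$ per site. The average over the base then converges in probability to $\tau(g_\varepsilon(H))\le C\mathcal N(\varepsilon)/\varepsilon\le C\varepsilon^2$. This proves Eq.\ \eqref{eqn:lifetime}.

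Finally, Eq.\ \eqref{eqn:ballistic} follows from $\Tr(X(\varrho_t-\varrho))=\int_0^t\Tr(\varrho_s\wt v)\,ds$ and $\|\wt v\|\le C$.
\end{proof}

\begin{remark}
Theorem \ref{thm:halfspace} sees only the total displacement of the Dirac string, and gives no current when $K_\lambda\times\nu=0$. Corollary \ref{cor:sf} retains the individual endpoints of the arcs, and so has content for time-reversal invariant semimetals too.
\end{remark}

\begin{remark}
We do not determine what happens beyond the exponential scale. Prop.\ \ref{prop:breakdown} shows that the finite-size gap is lost there, but not that the bulk becomes a diffusive metal into which the arcs dissolve, as predicted in \cite{NHS,WPHRS}. For bounded disorder, we do not claim that the order $\lambda^{-2}$ of the exponent is optimal.
\end{remark}

\appendix
\section{Weyl cones and locality}
\subsection{Perturbed Weyl cones}
\begin{lemma}\label{lem:cones}
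There is $\alpha_0\in(0,1)$ with the following property. Let $S$ be a smooth Hermitian symbol with $\|S\|_{C^1}\le\alpha_0$. Near each $k^a$, the two eigenvalues of $h=h_0+S$ closest to zero coincide at exactly one point $k^a(S)$, at an energy $e^a(S)$.
\begin{itemize}
\item[(a)] $k^a(S)$ and $e^a(S)$ are Lipschitz in $S$ for the supremum norm, and $e^a(S+t)=e^a(S)+t$ for scalars $t$.
\item[(b)] Put $m(k)=\dist(0,\sigma(h(k)))$ and $e=\max_a|e^a(S)|$. Then
\[
{\rm vol}\{k\mid m(k)\le s\}\le Cs(s+e)^2 .
\]
\item[(c)] If $e=0$, then $h$ is a Weyl symbol, and $m(k)\ge c\min_a|k-k^a(S)|$.
\end{itemize}
\end{lemma}
\begin{proof}
Outside fixed small balls about the $k^a$, we have $m\ge c$. Inside one ball, two eigenvalues are separated from the others, which stay away from zero. Let $\Pi$ be their spectral projection, and let $F_0$ be a smooth orthonormal frame for its range when $S=0$. In the frame $\Pi F_0(F_0^*\Pi F_0)^{-1/2}$, the restriction of $h$ is $b_0(k)+\boldsymbol b(k)\cdot\boldsymbol\sigma$.

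The pair $(b_0,\boldsymbol b)$ is Lipschitz in $S$ for the supremum norm, and is within $C\alpha_0$ of its unperturbed value in $C^1$. Adding a scalar to $S$ changes only $b_0$. If the ball, and then $\alpha_0$, are small, the derivative of the pair is uniformly close to $(t,B)$. Hence
\[
c|k-k'|\le|\boldsymbol b(k)-\boldsymbol b(k')|\le C|k-k'|,\qquad|b_0(k)-b_0(k')|\le(1-c)|\boldsymbol b(k)-\boldsymbol b(k')| .
\]
So $\boldsymbol b$ has at most one zero, and it has one by the contraction principle. This zero is $k^a(S)$, and $e^a(S)$ is the value of $b_0$ there. Parts (a) and (c) follow.

For (b), use $\boldsymbol b$ as a coordinate. The eigenvalues $b_0\pm|\boldsymbol b|$ change at rate at least $c$ along each ray from the origin. Each sublevel set therefore lies in $|\boldsymbol b|\le C(s+e)$, and meets every ray in a set of length at most $Cs$.
\end{proof}

\subsection{Locality estimates}\label{sec:locality}
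Let $H_1,H_2$ be self-adjoint operators on subsets of $\ZZ^3$, of range $r$, with off-diagonal blocks bounded by $b$ and arbitrary diagonal blocks. Conjugation by an exponential weight of rate $\alpha\le1$ changes them by at most $C\alpha$ in norm. This gives the standard propagation and Combes--Thomas bounds \cite{AW}: for $\eta=\im z\in(0,1]$,
\[
\|(e^{itH_1})_{xy}\|\le Ce^{C|t|-|x-y|},\qquad\|[(H_1-z)^{-1}]_{xy}\|\le C\eta^{-1}e^{-c\eta|x-y|}.
\]
Suppose that $H_1,H_2$ agree on the ball of radius $\rho$ about $x$. Comparing each with its restriction to that ball, by the Duhamel and resolvent formulas, gives
\begin{align*}
\|(e^{itH_1}-e^{itH_2})\delta_x\|&\le Ce^{C|t|-c\rho},\\
\|((H_1-z)^{-1}-(H_2-z)^{-1})\delta_x\|&\le C\eta^{-2}e^{-c\eta\rho}.
\end{align*}
We use two consequences.

First, $\Gb(k,z)=\sum_xe^{ik\cdot x}\,\EE[(H^{\rm per}-z)^{-1}]_{0x}$, where $H^{\rm per}$ is the periodised operator on $\ell^2(\ZZ^3;\CC^n)$. Two ensembles whose periods are all at least $L$, possibly infinite, can be coupled to agree on a ball of radius $L/3$. Their averaged Green's functions therefore satisfy
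\begin{equation}\label{eqn:local.Green}
\|\Gb_1(k,z)-\Gb_2(k,z)\|\le C\eta^{-5}e^{-c\eta L}.
\end{equation}

Second, the operators $f_\varepsilon(H)$, $g_\varepsilon(H)$, $B_j^{g_\varepsilon}$ and $T_j$ are integrals of products of boundedly many propagators and velocities, with weights decaying rapidly in $\varepsilon|t|$. For every $q$, their $(x,y)$ blocks are bounded by $C_q\varepsilon^{-C}(1+\varepsilon|x-y|)^{-q}$. For any fixed $\alpha>0$, their columns at $x$ are determined up to $O(\varepsilon^q)$ by the Hamiltonian within distance $\varepsilon^{-1-\alpha}$ of $x$. The same holds for any other smooth window of width $\varepsilon$. Theorem \ref{thm:halfspace} uses $\alpha=1/2$. Lemma \ref{lem:bulk} uses $\alpha=1/10$, for which $\varepsilon_1^{-1-\alpha}<L/3$. There, the blocks for $H'$ are sums, with phases, of blocks for $H^{\rm per}$ over translates by $L{\bf e}_3$, and the nonzero translates contribute $O(L^{-q})$ for every $q$.

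\end{document}
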